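# Beating the Shot-Noise Limit of Three-Level Control with Staggered Free Electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A train of shaped free electrons can pump a Λ-type three-level system into an approximate dark state. Here, we determine how accurate this steady state can be. For identical, phase-matched electrons of any shape, shot noise imposes an infidelity of at least order $\Gamma T$ on all targets outside one circle of the Bloch sphere, where $\Gamma$ is the decay rate and $T$ the electron spacing. We remove this floor by alternating the arrival delay between two values. With sharply bunched electrons, the staggered train prepares any superposition of the lower states, from any initial state, with infidelity of order $(\Gamma T)^2+G^2$, where $G$ is the single-electron coupling. We solve its steady state exactly and prove that no train, even an entangled one, has a better scaling. For the parameters of the original proposal, the population-transfer error lies more than 190 times below that of every train of identical, phase-matched electrons.

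---

A Λ-type system driven on both of its transitions relaxes into a superposition of its lower states that no longer absorbs. This effect, coherent population trapping (CPT) [1,2], underlies electromagnetically induced transparency [3] and adiabatic population transfer [4]. It persists when the fields are replaced by a train of short pulses [5,6]. CPT prepares a state without any knowledge of the initial one, but a light beam cannot single out one emitter among close neighbors.

Free electrons provide the missing resolution. Photon-induced near-field electron microscopy (PINEM) shapes them on the optical time scale [7,8], and shaped electrons can drive a bound electron resonantly [9,10]. The drive is noisy, however. One electron excites a ground-state sample with a probability that is independent of its shape [11], shot noise damps the driven motion [12], and finite energy combs limit the purity of a two-level emitter [13]. Recently, Wu, Li, Jiang, and Liu proposed electron-mediated CPT [14]. They found settings at which identical PINEM electrons prepare a balanced superposition or transfer the population between the lower states. How close such a steady state can come to a chosen target, and which train comes closest, were left undetermined.

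In this Letter, we answer both questions within the model of Ref. [14]. We show that (i) identical electrons have an error floor that no shaping removes, (ii) a train with two alternating delays lowers the error by a further factor of order $\Gamma T$, and (iii) this scaling is optimal. The train moves the unavoidable part of the drive to half the repetition frequency, where the emitter responds least. The same principle is known in signal processing as noise shaping [15].

We consider lower states $|1\rangle,|2\rangle$ and an upper state $|3\rangle$, with $\omega_{21}=\omega_{31}-\omega_{32}\neq0$. One electron passes per period $T$ at a fixed impact parameter, and $\omega_{3i}T\in2\pi\mathbb Z$. An electron that arrives with delay $\tau\ll T$ applies the unitary

$$
U(\tau)=\exp\big(|3\rangle\langle v|-|v\rangle\langle3|\big),\qquad |v\rangle=\sum_{i=1,2}G_ie^{-i\omega_{3i}\tau}|i\rangle . \tag{1}
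$$

Its second-order expansion is the $S$-matrix of Ref. [14]. The quantum state of the train enters only through the joint distribution of the delays (see Section I of the Supplemental Material). We take $G_i>0$ and $G=(G_1^2+G_2^2)^{1/2}<\pi/2$, and define

$$
W=\tan\frac G2,\qquad w_i=\frac{G_i}{G}W\approx\frac{G_i}{2},\qquad \mathbf w=\frac WG|v\rangle .
$$

Between electrons, $|3\rangle$ decays at rate $\Gamma$ with branching ratios $B_1,B_2>0$. With pure dephasing rates $\gamma_j$, the coherences decay at $\gamma_{3i}=\Gamma/2+\gamma_3+\gamma_i$ and $\gamma_{21}=\gamma_1+\gamma_2$. Unless stated otherwise we set $\gamma_1=\gamma_2=0$, so that $\gamma_{31}=\gamma_{32}\equiv\gamma$. Dissipation enters through

$$
\kappa=\tanh\frac{\gamma T}{2},\qquad \kappa_\Gamma=\tanh\frac{\Gamma T}{2},\qquad \kappa_g=\tanh\frac{\gamma_{21}T}{2}. \tag{2}
$$

Asymptotic statements refer to a fixed target and fixed $G_1/G_2$, $B_i$, and $\gamma/\Gamma$.

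We absorb phases into the basis and write the target as $|x\rangle=\alpha|1\rangle+\beta|2\rangle$ with $\alpha,\beta\ge0$. Its partner is $|y\rangle=\beta|1\rangle-\alpha|2\rangle$. We set $B=\mathrm{diag}(B_1,B_2)$, $B_x=\langle x|B|x\rangle$, and $B_y=1-B_x$. The infidelity $\varepsilon$ is the long-run mean of $1-\langle x|\rho|x\rangle$, sampled just before and just after each electron.

A delay changes the phases of the two couplings but not their magnitudes. Every electron therefore satisfies

$$
|\langle x|\mathbf w\rangle|\ge w_{\min}=|\alpha w_1-\beta w_2|,\qquad |\langle y|\mathbf w\rangle|\le w_{\max}=\beta w_1+\alpha w_2 .
$$

The target can be dark to a single electron only if the imbalance

$$
\eta=\alpha^2\frac{G_1}{G_2}-\beta^2\frac{G_2}{G_1} \tag{3}
$$

vanishes. This defines one circle of the Bloch sphere, on which ordinary CPT applies. From now on $\eta\ne0$, which includes population transfer.

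Suppose first that the electrons are independent and identically prepared, as in Ref. [14]. Whatever their shape, every steady state obeys (see Section III)

$$
\varepsilon\ \ge\ \frac{\big[w_{\min}(1-3\varepsilon)-w_{\max}\sqrt\varepsilon\,\big]_+^2}{\big(\sqrt{B_x}+\sqrt{2\varepsilon}\big)^2}\left(\frac{2}{\kappa_\Gamma}+\frac{B_y^2\kappa_\Gamma}{2w_{\max}^2}\right), \tag{4}
$$

where $[z]_+=\max(z,0)$. A small infidelity is thus at least of order $\kappa+G^2/\kappa$. Shaping can cancel the mean coupling to the target, but it cannot cancel the fluctuations of that coupling.

To overcome this floor, we stagger the delays:

$$
\tau_k=\tau_0-(-1)^k\delta . \tag{5}
$$

We first take the electrons to be sharply bunched. The offset $\tau_0$ sets the relative phase of the target. With $\phi_i=\omega_{3i}\delta$, the coupling vector then alternates between

$$
\mathbf w_\pm=w_1e^{\pm i\phi_1}|1\rangle-w_2e^{\pm i\phi_2}|2\rangle\equiv\mathbf f\pm i\mathbf a ,
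$$

where $\mathbf f$ and $\mathbf a$ are real. We choose $\delta$ so that the fixed part $\mathbf f=f|y\rangle$ leaves the target dark:

$$
\alpha w_1\cos\phi_1=\beta w_2\cos\phi_2 . \tag{6}
$$

The difference of the two sides has zero mean as a function of $\delta$, so a solution exists. It has $f\neq0$ unless both cosines vanish, which requires $\omega_{31}/\omega_{32}$ to be a ratio of odd integers. We exclude that case. The target now feels only the alternating component $a_x=\langle x|\mathbf a\rangle$, and each electron undoes the excitation amplitude left by the previous one.

The system converges to a unique cycle from every initial state. We obtain this cycle in closed form at any coupling (see Section II). For $\kappa,G\ll1$, its infidelity is

$$
\varepsilon=\left[\frac{B_y}{B_x}\frac{a_x^2}{f^2}\,\kappa^2+a_x^2\left(\frac{4\kappa}{B_x\kappa_\Gamma}-1\right)\right]\big[1+O(\kappa^2+G^2)\big]. \tag{7}
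$$

This is of order $\kappa^2+G^2$, a factor $\kappa$ below the floor for identical electrons.

No other train has a better scaling. For any sequence of delays, and hence for any correlated or entangled state of the electrons (see Section III),

$$
\varepsilon\ \ge\ (1-2\varepsilon)(1-W)\,w_{\min}^2\left[1+\frac{B_y^2\kappa_\Gamma^2}{w_{\max}^2(1+B_y\kappa_\Gamma)^2}\right]. \tag{8}
$$

The right side is again of order $\kappa^2+G^2$.

At weak coupling, we also find the optimal constants. Let $G\to0$ at fixed $T$, and consider trains made of independent copies of a block of electrons, with any fixed block length and any state within the block. Then (see Section IV)

$$
\varepsilon\ge\frac{B_y}{B_x}\,\eta^2\times
\begin{cases}
\kappa\,[1-O(\sqrt\kappa)] & \text{for identical electrons},\\[2pt]
\kappa^2\,[1-O(\kappa)] & \text{for any such train}.
\end{cases} \tag{9}
$$

Both limits are attained to leading order whenever $\delta$ can realize the phases $\tan\phi_1=\cot\phi_2=\alpha G_1/(\beta G_2)$. Choosing between the two delays at random attains the first limit. Alternating the same two delays attains the second.

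Table I applies these results to the transfer into $|2\rangle$ for both configurations of Ref. [14]. Their frequency ratios are $30/29$ and $2$, and in both cases $\delta=\pi/(2\omega_{21})$ gives the optimal phases. For this target, staggering is equivalent to lengthening the period by $\pi/\omega_{21}$, which keeps one transition phase matched and puts the other in antiphase.

**Table I.** Infidelity of the transfer into $|2\rangle$, including all decay and dephasing rates of Ref. [14]. The entries are evaluations of the closed formulas (see Section VI).

| Electron train | Configuration 1 | Configuration 2 |
|---|---|---|
| Identical, any shape, Eq. (4) | $>1.1\times10^{-3}$ | $>5.0\times10^{-3}$ |
| Staggered, sharply bunched, Eq. (S7) | $5.7\times10^{-6}$ | $2.6\times10^{-5}$ |
| Any train, Eq. (8) | $>2.2\times10^{-6}$ | $>2.2\times10^{-6}$ |

We now turn to non-ideal conditions. Let each delay carry an independent, symmetrically distributed error $\xi$, caused by finite bunching or jitter. The numbers $I_i=\langle\cos\omega_{3i}\xi\rangle$ are the electron autocorrelations of Ref. [14]. We replace $w_i$ by $I_iw_i$ in $\mathbf f$, $\mathbf a$, and Eq. (6), and denote the variance of $\langle x|\mathbf w\rangle$ by $\Sigma_{xx}$. For $G=O(\kappa)$ and $\gamma_1=\gamma_2$, the leading-order infidelity is (see Section V)

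$$
\varepsilon\simeq\frac{\kappa a_x^2+\Sigma_{xx}}{B_x}\left(\frac{\kappa B_y}{f^2}+\frac4{\kappa_\Gamma}\right)-a_x^2+\frac{\alpha^2\beta^2\kappa_g}{B_x}\left(\frac{\kappa}{f^2}+\frac4{\kappa_\Gamma}\right). \tag{10}
$$

(i) The full gain requires $1-I_i^2\lesssim\kappa$, which is beyond a single PINEM stage. Moderate combs already help. In Configuration 2, sine-shaped combs [16] with 21 and 101 sidebands give transfer errors of $4.5\times10^{-4}$ and $4.5\times10^{-5}$. Multistage PINEM sharpens the bunching [17] and can approximate any ideal sideband state [18].

(ii) Dephasing of the lower states is negligible for population transfer. For a balanced superposition, the rates of Ref. [14] contribute about $10^{-3}$ through the last term of Eq. (10). Seeing the full gain for superpositions requires $\kappa_g\lesssim\kappa G^2$.

(iii) Staggering does not relax the need for a stable optical phase. The lower bounds concern steady operation with fixed $G_i$ and one unmeasured electron per period. Like Ref. [14], we neglect electron recoil during the scattering and further atomic levels.

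In conclusion, electron-mediated CPT with identical electrons has an error at least linear in $\Gamma T$ for all but a circle of targets. Alternating two delays reduces it to order $(\Gamma T)^2+G^2$ for every target, and no train does better in order of magnitude. The optimal constant at finite $G/\kappa$ remains open, as does the extension to more than two lower states.

---

## Supplemental Material

### I. Scattering by a single electron

In the model of Ref. [14], the momentum-transfer operators of electron $k$ are exponentials $e^{\pm i\omega_{3i}\hat\tau_k}$ of its arrival delay. All $\hat\tau_k$ commute, and dissipation acts only on the emitter. Tracing out the electrons therefore averages the evolution over the joint distribution of the $\tau_k$. Equation (1) is the exponential form of the $S$-matrix (compare Ref. [13]), with constant phases absorbed into the basis.

We work in the interaction picture. A Hermitian $3\times3$ matrix $X$ is split into its lower-state block $X_g$, the column $X_o=(X_{13},X_{23})^{\mathsf T}$, and the entry $X_e=X_{33}$. The dissipation during one period multiplies $\rho_e$ by $e^{-\Gamma T}$ and adds $(1-e^{-\Gamma T})\rho_eB$ to $\rho_g$. It also multiplies each coherence $\rho_{ij}$ by $e^{-\gamma_{ij}T}$.

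The exponent in Eq. (1) has eigenvalues $0,\pm iG$. Hence

$$
U=(1+A)(1-A)^{-1},\qquad A=|3\rangle\mathbf w^\dagger-\mathbf w\langle3| .
$$

For $\rho'=U\rho U^\dagger$, define

$$
m=\tfrac12(\rho'+\rho),\qquad d=\tfrac12(\rho'-\rho),\qquad \sigma=(1-A)^{-1}\rho\,(1+A)^{-1}\ge0 .
$$

Then $d=[A,\sigma]$ and $m=\sigma+A\sigma A^\dagger$. In blocks,

$$
\begin{aligned}
d_g&=-(\mathbf w\sigma_o^\dagger+\sigma_o\mathbf w^\dagger), & d_o&=(\sigma_g-\sigma_e)\mathbf w, & d_e&=2\,\mathrm{Re}\,\mathbf w^\dagger\sigma_o,\\
m_g&=\sigma_g+\sigma_e\mathbf w\mathbf w^\dagger, & m_o&=\sigma_o-\mathbf w(\sigma_o^\dagger\mathbf w), & m_e&=\sigma_e+\mathbf w^\dagger\sigma_g\mathbf w .
\end{aligned} \tag{S1}
$$

Eliminating $\sigma$, with $q=(1+W^2)\sigma_e$, gives the exact relations

$$
d_g=-(\mathbf w m_o^\dagger+m_o\mathbf w^\dagger)-d_e\mathbf w\mathbf w^\dagger,\qquad d_o=(m_g-q)\mathbf w,\qquad q=m_e-\mathbf w^\dagger d_o . \tag{S2}
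$$

Bars denote steady-state or long-run averages. Population balance gives

$$
\bar d_e=\kappa_\Gamma\bar m_e,\qquad \bar d_{yy}=-B_y\bar d_e,\qquad \varepsilon=\bar m_{yy}+\bar m_e . \tag{S3}
$$

The middle relation holds if $\gamma_{21}=0$. It also holds for arbitrary dephasing if the target is $|1\rangle$ or $|2\rangle$.

### II. Steady state of the staggered train

*Convergence.* The following argument allows delay errors and all dephasing rates. It requires $fa_x\ne0$, so that the mean vectors $\mathbf f\pm i\mathbf a$ are linearly independent. For sharp electrons, $|a_x|\ge w_{\min}>0$.

Suppose that $\rho'_e=0$ after each of three successive electrons. The state entering the second electron then lies in the lower manifold, and it is annihilated by that electron's $\mathbf w$ almost surely. It passes unchanged. The state entering the third electron dominates a positive multiple of it, so it is annihilated by the third $\mathbf w$ as well. It is thus annihilated by both $\mathbf f\pm i\mathbf a$, which is impossible. By compactness, the sum of the three values of $\rho'_e$ has a positive lower bound that is uniform over initial states.

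The decay step produces a state $\ge(1-e^{-\Gamma T})\rho_e'B$. Moreover, a state $\ge cB$ is $\ge c'B$ one period later, where $c'=c(1-e^{-\Gamma T})\sin^2G\,\min_iB_i$. After four periods, every initial state is therefore $\ge c_0B$ for some fixed $c_0>0$. The four-period map contracts trace distance by $1-c_0$, so the cycle is unique and is approached exponentially.

*Exact solution.* Complex conjugation exchanges $\mathbf w_+$ and $\mathbf w_-$. By uniqueness, successive incoming states of the cycle are complex conjugates. For the $+$ electron, the dissipation must thus map $m+d$ to $(m-d)^*$. For $\gamma_1=\gamma_2$, this reads

$$
\begin{gathered}
\mathrm{Re}\,d_o=\kappa\,\mathrm{Re}\,m_o,\qquad \mathrm{Im}\,m_o=\kappa\,\mathrm{Im}\,d_o,\qquad d_e=\kappa_\Gamma m_e,\\
\mathrm{Re}\,d_g=-d_eB+\kappa_g[\mathrm{Re}\,m_g]_{\rm off},\qquad \mathrm{Im}\,m_g=\kappa_g\,\mathrm{Im}\,d_g ,
\end{gathered} \tag{S4}
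$$

where "off" denotes the off-diagonal part in the basis $|1\rangle,|2\rangle$.

Set $\kappa_g=0$. Then $n=m_g-q$ is real and symmetric. Equations (S2) and (S4) give $d_o=n\mathbf f+in\mathbf a$ and $m_o=n\mathbf f/\kappa+i\kappa n\mathbf a$. The real part of the first relation in Eq. (S2) becomes a Lyapunov equation:

$$
Rn+nR=d_e(B-C),\qquad R=\frac{\mathbf f\mathbf f^{\mathsf T}}{\kappa}+\kappa\,\mathbf a\mathbf a^{\mathsf T},\qquad C=\mathbf f\mathbf f^{\mathsf T}+\mathbf a\mathbf a^{\mathsf T}. \tag{S5}
$$

Here $\det R=f^2a_x^2>0$. Write $Q=B-C$ and $\tilde R=\mathrm{Tr}R-R=(\det R)R^{-1}$. The solution is $n=d_e\nu$, with

$$
\nu=\frac{Q+\tilde RQ\tilde R/\det R}{2\,\mathrm{Tr}R}.
$$

Since $q=m_e-\mathrm{Tr}(Cn)$ and $\mathrm{Tr}\,m=1$, we obtain the exact infidelity

$$
\varepsilon=\frac{\nu_{yy}+2/\kappa_\Gamma-\mathrm{Tr}(C\nu)}{\mathrm{Tr}\,\nu+3/\kappa_\Gamma-2\,\mathrm{Tr}(C\nu)} . \tag{S6}
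$$

Up to relative errors $O(\kappa^2+G^2)$,

$$
\nu_{xx}=\frac{B_x}{2\kappa a_x^2},\qquad \nu_{yy}=\frac{\kappa B_y}{2f^2},\qquad \mathrm{Tr}(C\nu)=\frac{B_x}{2\kappa}.
$$

The last value follows from $2\,\mathrm{Tr}(R\nu)=1-W^2$. The denominator of Eq. (S6) equals $\nu_{xx}$ to the same accuracy. The leading terms of the numerator cannot cancel, because $\kappa_\Gamma\le2\kappa$. This proves Eq. (7).

*Population transfer with all dephasing rates.* For the target $|2\rangle$, we rephase the basis so that $\mathbf w_\pm=w_1|1\rangle\pm w_2|2\rangle$. The cycle is then real, and successive incoming states differ by the sign of $|2\rangle$. With $\kappa_i=\tanh(\gamma_{3i}T/2)$, the dissipation step gives

$$
d_{13}=\kappa_1m_{13},\quad m_{23}=\kappa_2d_{23},\quad m_{12}=\kappa_gd_{12},\quad d_{ii}=-B_id_e,\quad d_e=\kappa_\Gamma m_e .
$$

Rescale the state so that $d_e=1$. The first relation in Eq. (S2) yields

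$$
m_{i3}=\frac{B_i-w_i^2}{2w_i},\qquad d_{12}=-\frac{B_2w_1^2+B_1w_2^2}{2w_1w_2}.
$$

Define

$$
h_1=\frac{\kappa_1(B_1-w_1^2)}2,\qquad h_2=\frac{B_2-w_2^2}{2\kappa_2},\qquad h_g=\frac{\kappa_g(B_2w_1^2+B_1w_2^2)}2 .
$$

The other two relations in Eq. (S2) then give

$$
m_{ii}=\frac1{\kappa_\Gamma}-h_1-h_2+\frac{h_i+h_g}{w_i^2},\qquad m_e=\frac1{\kappa_\Gamma},\qquad \varepsilon=\frac{m_{11}+m_e}{m_{11}+m_{22}+m_e}. \tag{S7}
$$

### III. Lower bounds at arbitrary coupling

Both bounds hold whenever Eq. (S3) does. Put

$$
X=\bar\sigma_{xx},\qquad Y=\bar\sigma_{yy},\qquad P=\bar\sigma_e,\qquad H=\overline{\mathbf w^\dagger\sigma_g\mathbf w}.
$$

Equations (S1) and (S3) imply $\bar m_e=P+H$ and $\varepsilon\ge Y+P+H$. They also imply $X\ge1-\varepsilon-W^2P\ge1-2\varepsilon$. Positivity of $\sigma$ gives $|d_{yy}|\le2w_{\max}\sqrt{\sigma_{yy}\sigma_e}$. Averaging with the Cauchy–Schwarz inequality, we find

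$$
B_y\kappa_\Gamma(P+H)\le2w_{\max}\sqrt{YP}. \tag{S8}
$$

*Arbitrary trains.* Fix a sequence of delays. Take the averages along a subsequence on which they converge and realize the lower limit of the infidelity. Because $(P+H)^2\ge4PH$, Eq. (S8) gives

$$
B_y\kappa_\Gamma\sqrt H\le w_{\max}\sqrt Y .
$$

If $P=0$, Eq. (S8) forces $H=0$, and this still holds. Next, apply the triangle inequality to $\sigma_g^{1/2}\mathbf w=\langle x|\mathbf w\rangle\sigma_g^{1/2}|x\rangle+\langle y|\mathbf w\rangle\sigma_g^{1/2}|y\rangle$ in the mean-square norm:

$$
w_{\min}\sqrt X\le\sqrt H+w_{\max}\sqrt Y . \tag{S9}
$$

The last two inequalities imply

$$
Y\ge X\,\frac{w_{\min}^2}{w_{\max}^2}\left(\frac{B_y\kappa_\Gamma}{1+B_y\kappa_\Gamma}\right)^2 .
$$

Squaring Eq. (S9) and using $w_{\max}\le W<1$ also gives $w_{\min}^2X\le H/(1-W)+WY$. Hence

$$
\varepsilon\ge Y+H\ge(1-W)\big(Y+w_{\min}^2X\big),
$$

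which yields Eq. (8). The bound holds for every sequence of delays, so by Fatou's lemma it holds for every distribution of sequences.

*Identical electrons.* The incoming steady state $\rho$ is independent of the current delay. Unitarity gives, in the Hilbert–Schmidt norm,

$$
4\,\overline{\|d\|^2}=2\,\mathrm{Tr}\big[\rho(\rho-\bar\rho')\big].
$$

Dissipation maps $\bar\rho'$ to $\rho$ and shrinks each off-diagonal entry, so these entries contribute nonpositive terms to the trace. The diagonal entries contribute $2\bar d_e[\mathrm{Tr}(B\rho_g)-\rho_e]$. Since $\rho_{yy}\le2\varepsilon$,

$$
\overline{\|d\|^2}\le\bar d_e\,\mathrm{Tr}(B\rho_g)\le\kappa_\Gamma\bar m_e\big(\sqrt{B_x}+\sqrt{2\varepsilon}\big)^2 . \tag{S10}
$$

On the other hand, $\|d\|^2\ge2|d_{x3}|^2$. By Eq. (S1) and $|\sigma_{xy}|\le\sqrt{\sigma_{yy}}$,

$$
|d_{x3}|\ge w_{\min}(\sigma_{xx}-\sigma_e)-w_{\max}\sqrt{\sigma_{yy}} .
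$$

The mean of the right side is at least $w_{\min}(1-3\varepsilon)-w_{\max}\sqrt\varepsilon$. Together with Eq. (S10), this gives

$$
\bar m_e\ge\frac{2}{\kappa_\Gamma}\,\frac{\big[w_{\min}(1-3\varepsilon)-w_{\max}\sqrt\varepsilon\,\big]_+^2}{\big(\sqrt{B_x}+\sqrt{2\varepsilon}\big)^2}.
$$

Equation (S8) with $P\le\bar m_e$ gives $Y\ge B_y^2\kappa_\Gamma^2\bar m_e/(4w_{\max}^2)$. Inserting both estimates into $\varepsilon\ge\bar m_e+Y$ proves Eq. (4).

### IV. Optimal trains at weak coupling

Let $r=e^{-\gamma T}$ be fixed and $G\to0$. After transients, $\rho_o=O(G)$ and $\rho_e=O(G^2)$ for every delay sequence. Thus $\rho_g$ changes by $O(G^2)$ per electron. Equation (S2) and the decay of the optical coherences give

$$
d_o(k)=m_g(k)\mathbf w_k+O(G^3),\qquad m_o(k)=d_o(k)+2\sum_{l\ge1}r^ld_o(k-l).
$$

Up to $O(G^2)$, we may replace $m_g(k-l)$ by its value at the start of the block containing electron $k-l$. That value is independent of $\mathbf w_k$ and $\mathbf w_{k-l}$. Averaging the first relation in Eq. (S2), we find for the steady lower-state block $g$

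$$
Kg+gK^\dagger=\bar d_eB+O(G^4),\qquad K=\overline{\mathbf w_k\mathbf w_k^\dagger}+2\sum_{l\ge1}r^l\,\overline{\mathbf w_k\mathbf w_{k-l}^\dagger}. \tag{S11}
$$

Since $K$ is of order $G^2$, the remainder drops out for every limit point $g$ as $G\to0$.

Let $R=(K+K^\dagger)/2$ and $C=\overline{\mathbf w\mathbf w^\dagger}$. The matrix $R$ is the power spectrum of the train, integrated against

$$
\sum_{l\in\mathbb Z}r^{|l|}e^{il\theta}=\frac{1-r^2}{|1-re^{i\theta}|^2}\in[\kappa,1/\kappa].
$$

Thus $\kappa C\le R\le C/\kappa$. For identical electrons, $R=C+(1/\kappa-1)\bar{\mathbf w}\bar{\mathbf w}^\dagger$, so $C\le R\le C/\kappa$. In both cases $k_-C\le R\le k_+C$. The ratio $\vartheta^2=k_-/k_+$ equals $\kappa^2$ in the first case and $\kappa$ in the second.

Now introduce

$$
|z\rangle=\beta\frac{w_2}{w_1}|1\rangle+\alpha\frac{w_1}{w_2}|2\rangle=z_x|x\rangle-\eta|y\rangle,\qquad z_x=\alpha\beta\Big(\frac{w_1}{w_2}+\frac{w_2}{w_1}\Big).
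$$

For any phases, $|\alpha w_1e^{i\theta_1}+\beta w_2e^{i\theta_2}|=|\beta w_2e^{i\theta_1}+\alpha w_1e^{i\theta_2}|$. This says that $|\langle x|\mathbf w\rangle|=|\langle z|\mathbf w\rangle|$ for every electron, so $C_{xx}=C_{zz}$. It follows that $R_{xx}\ge\vartheta^2R_{zz}$. Combining this with $\sqrt{R_{zz}}\ge|\eta|\sqrt{R_{yy}}-z_x\sqrt{R_{xx}}$ gives

$$
\frac{R_{xx}}{R_{yy}}\ge\frac{\vartheta^2\eta^2}{(1+\vartheta z_x)^2}. \tag{S12}
$$

This inequality holds for every orthonormal pair of lower states, with the corresponding $\eta$ and $z_x$.

Apply it to the eigenvectors $|\tilde x\rangle,|\tilde y\rangle$ of $g$, with eigenvalues $1-\lambda\ge\lambda$. In that basis, the diagonal entries of Eq. (S11) give

$$
\frac{\lambda}{1-\lambda}=\frac{B_{\tilde y}}{B_{\tilde x}}\,\frac{R_{\tilde x\tilde x}}{R_{\tilde y\tilde y}} .
$$

Also, $\varepsilon=\lambda+(1-2\lambda)|\langle\tilde y|x\rangle|^2$. If $\varepsilon$ exceeds $(B_y/B_x)\eta^2\vartheta^2$, there is nothing to prove. Otherwise $|\tilde x\rangle$ lies within $O(\vartheta)$ of $|x\rangle$, up to a phase. Its imbalance and branching ratios then differ from those of the target by $O(\vartheta)$. Equation (S12) and $\varepsilon\ge\lambda$ yield Eq. (9).

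To attain the bounds, set $\mathcal N^2=\alpha^2w_1^2+\beta^2w_2^2$ and choose

$$
\sin\phi_1=\cos\phi_2=\frac{\alpha w_1}{\mathcal N},\qquad \cos\phi_1=\sin\phi_2=\frac{\beta w_2}{\mathcal N}.
$$

Equation (6) holds, with $f=w_1w_2/\mathcal N$ and $a_x=(\alpha^2w_1^2-\beta^2w_2^2)/\mathcal N$. Hence $a_x/f=\eta$, and Eq. (7) with $G\to0$ attains the second line of Eq. (9). If the two delays are instead chosen at random with equal weights, then $K=R=\mathbf f\mathbf f^{\mathsf T}/\kappa+\mathbf a\mathbf a^{\mathsf T}$. This is proportional to the matrix $R$ of Eq. (S5) with $\kappa$ replaced by $\sqrt\kappa$, so it attains the first line.

### V. Robustness under non-ideal conditions

Let $\Sigma$ be the covariance matrix of $\mathbf w_+$, and define

$$
s^2=\frac{\mathrm{Tr}\,\Sigma}{W^2},\qquad u=\kappa+s^2+\frac{\kappa_g}{G^2}.
$$

We assume $\kappa\to0$, $G=O(\kappa)$, $\kappa_g=O(G^2)$, $\gamma_1=\gamma_2$, $a_x\ne0$, and $|f|/G$ bounded below. We show that the error in Eq. (10) is $O((u\kappa)^{3/2})$.

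Because $\xi$ is symmetric, $\mathbf w_-$ has the same distribution as $\mathbf w_+^*$. Equation (S4) therefore holds for the averages over $\xi$. Put $n=\mathrm{Re}(\bar m_g-\bar q)$ and $\ell=G+\sqrt{\bar m_e}$.

The incoming state is independent of $\xi$, and $|\rho_o|\le\sqrt{\bar m_e}$. As functions of $\mathbf w$, the quantities $m_g$, $q$, and $d_e$ thus have gradients $O(\ell)$. Their rms fluctuations are $O(sG\ell)$. Equation (S4) also gives $\mathrm{Im}\,\bar m_g=O(\kappa_gG\ell)$. From Eq. (S2) and $m_o=\rho_o+d_o$, we obtain

$$
\bar d_o=n\bar{\mathbf w}+O(uG^2\ell),\qquad \overline{\mathbf wm_o^\dagger}=\bar{\mathbf w}\bar m_o^\dagger+\Sigma n+O(uG^3\ell).
$$

Repeating the steps that led to Eq. (S5) gives

$$
Rn+nR=\bar d_e(B-C)-\kappa_gn_{\rm off}+E,\qquad R=\frac{\mathbf f\mathbf f^{\mathsf T}}\kappa+\kappa\,\mathbf a\mathbf a^{\mathsf T}+\mathrm{Re}\,\Sigma , \tag{S13}
$$

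where $C=\mathrm{Re}\,\overline{\mathbf w\mathbf w^\dagger}$. The remainder is $E=O(uG^3\ell/\kappa)=O(uG^2\ell)$.

We have $R_{xx},R_{xy}=O(uG^2)$ and $R_{yy}=f^2/\kappa+O(uG^2)$, while $n$ and $\ell$ are bounded. The $xx$ entry of Eq. (S13) then gives $\bar d_e=O(uG^2)$. Hence $\bar m_e$ and $\bar q$ are $O(u\kappa)$, and $\ell=O(\sqrt{u\kappa})$. The other two entries give $n_{xy},n_{yy}=O(u\kappa)$, so $n=|x\rangle\langle x|+O(u\kappa)$.

Inserting this back into the diagonal entries yields, with errors $O(uG^2\sqrt{u\kappa})$,

$$
B_x\bar d_e=2R_{xx}+2\alpha^2\beta^2\kappa_g,\qquad \frac{2f^2}{\kappa}n_{yy}=B_y\bar d_e+2\alpha^2\beta^2\kappa_g .
$$

The last relation in Eq. (S2) gives $\bar q=\bar m_e-a_x^2+O(u\kappa^2)$. Substituting into $\varepsilon=n_{yy}+\bar q+\bar m_e$, with $R_{xx}=\kappa a_x^2+\Sigma_{xx}$, proves Eq. (10).

### VI. Parameter values

We use $T=0.5$ ns, $v_0=0.5c$, impact parameter $b=1$ nm, and dipoles of 2.16 and 2.03 Debye [14], taken along the impact direction. The dephasing rates are $\gamma_1=950$ s$^{-1}$, $\gamma_2=10^3$ s$^{-1}$, and $\gamma_3=2\times10^6$ s$^{-1}$. In both configurations $\omega_{31}=3.0\times10^{15}$ rad/s. The coupling and radiative-decay formulas of Ref. [14] give the following values.

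| | Configuration 1 | Configuration 2 |
|---|---|---|
| $\omega_{32}$ (rad/s) | $2.9\times10^{15}$ | $1.5\times10^{15}$ |
| $w_1$ | $6.559\times10^{-4}$ | $6.559\times10^{-4}$ |
| $w_2$ | $6.164\times10^{-4}$ | $6.167\times10^{-4}$ |
| $B_2$ | $0.4438$ | $0.0994$ |
| $\kappa_\Gamma$ | $2.657\times10^{-3}$ | $1.641\times10^{-3}$ |
| $\kappa_1\approx\kappa_2$ | $1.829\times10^{-3}$ | $1.321\times10^{-3}$ |
| $(m_{11},m_{22},m_e)$ from Eq. (S7) | $(1437,\ 3.19\times10^8,\ 376)$ | $(1954,\ 9.90\times10^7,\ 609)$ |

The right side of Eq. (4) decreases with $\varepsilon$. In Configuration 1 it equals $1.18\times10^{-3}$ at $\varepsilon=1.1\times10^{-3}$. In Configuration 2 it equals $5.05\times10^{-3}$ at $\varepsilon=5.0\times10^{-3}$. This establishes the first row of Table I.

For Configuration 2, consider $N$ well-separated sidebands with spacing $\hbar\omega_{32}$ and amplitudes proportional to $\sin[j\pi/(N+1)]$, $j=1,\dots,N$. Their autocorrelations are

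$$
I_2=\cos\frac{\pi}{N+1},\qquad I_1=\frac{1+N\cos[2\pi/(N+1)]}{N+1}.
$$

For the transfer into $|2\rangle$, we have $f^2=w_1^2I_1^2$, $a_x^2=w_2^2I_2^2$, and $\Sigma_{xx}=w_2^2(1-I_2^2)$. Equation (10), with the small difference $\gamma_2-\gamma_1$ neglected, gives the quoted leading-order values for $N=21$ and $N=101$.
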